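\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Od}{\mathbf{O}}
\newcommand{\N}{\mathbf{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Alternating groups and graphs of odd order]
{Two-arc-transitive graphs of odd order admitting an alternating group:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Li, Li and Lu, a connected graph of odd order on which an
almost simple group with alternating socle acts $2$-arc-transitively is a
complete graph or an odd graph. A short proof is given, which does not use the
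classification of finite simple groups and treats soluble and insoluble
stabilizers together. The key step is to show that a vertex stabilizer contains
a $3$-cycle.
\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs in this paper are finite, and graphs are simple and
undirected. The \emph{order} of a graph $\Gamma=(V,E)$ is $|V|$, and
$\Gamma(\alpha)$ is the set of neighbours of a vertex $\alpha$. A \emph{$2$-arc}
is a triple $(\beta,\alpha,\gamma)$ in which $\beta$ and $\gamma$ are distinct
members of $\Gamma(\alpha)$. Given $G\leqslant\Aut\Gamma$, we call $\Gamma$
\emph{$(G,2)$-arc-transitive} if $G$ has just one orbit on vertices and just one
orbit on $2$-arcs. The stabilizer $G_\alpha$ is then $2$-transitive on
$\Gamma(\alpha)$.

The study of such graphs goes back to Tutte \cite{Tutte}. For graphs of odd
order, Li \cite{Li} reduced their description, up to normal covers, to the case
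where $G$ is almost simple. Li, Li and Lu dealt with the exceptional groups of
Lie type in \cite{LLL1} and with the alternating groups in \cite{LLL2}; for
alternating groups, the vertex-primitive case follows from earlier work of
Praeger and Wang \cite{PW}. Our purpose is to give an elementary proof of the
main theorem of \cite{LLL2}. The graphs in its statement are described in
Section~\ref{sec:examples}.

\begin{theorem}[Li, Li and Lu]\label{thm:main}
Suppose that $\Gamma$ is a connected $(G,2)$-arc-transitive graph of odd order,
where $G$ is almost simple with socle $\A_n$. Then one of the following holds:
\begin{itemize}
\item[(i)] $n$ is odd and $\Gamma\cong\K_n$;
\item[(ii)] $n=2^{e+1}-1$ and $\Gamma\cong\Od_{2^e-1}$, for some integer
$e\geqslant2$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{LLL2}, part (ii) is printed with
$n=\binom{2^{e+1}-1}{2^e-1}$. This number is the order of the graph. The value of
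$n$ stated above is the one obtained in the proof there.
\end{remark}

The proof in \cite{LLL2}, the only earlier one that we know, first determines
the insoluble composition factors of the subgroups of odd index in $G$, using
the list of maximal subgroups of Liebeck and Saxl \cite{LS}. It then goes through
the possible actions of $G_\alpha$ on $\Gamma(\alpha)$, using the classification
of $2$-transitive groups, the Thompson--Wielandt theorem, a theorem of Weiss and
the Atlas. The case where $G_\alpha$ is soluble is quoted from \cite{LLL1}.

We use none of these results. As in \cite{LLL2}, the starting point is that
$G_\alpha$ has odd index and $\Gamma$ has even valency. But in place of
composition factors we look for $3$-cycles, by means of the following result.

\begin{theorem}\label{thm:odd}
Suppose that $H$ has odd index in $G$, where $G\in\{\A_n,\Sy_n\}$ and
$n\geqslant5$. Then at least one of the following holds:
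\begin{itemize}
\item[(i)] $H$ contains a $3$-cycle;
\item[(ii)] $O_2(H)$ contains two involutions of different cycle types;
\item[(iii)] $G=\A_n$ with $n\leqslant9$, the order of $H$ divides
$2^6\cdot3\cdot7$, and $H$ fixes a point if $n=9$.
\end{itemize}
\end{theorem}

For $H=G_\alpha$, even valency excludes (ii), and (iii) leaves only the valencies
$4$ and $8$, which are quickly eliminated. The $3$-cycles in $G_\alpha$ then
single out a subset of $\{1,\dots,n\}$, and this subset identifies the vertex
$\alpha$. Working with $3$-cycles and double transpositions is an idea that goes
back to Jordan's study of primitive groups; see \cite[Section 3.3]{DM}. The local
argument in Lemma~\ref{lem:O2} is of a standard kind, familiar from the work of
Sims and Wielandt on suborbits, and no novelty is claimed for it.

Apart from Sylow's theorems and basic facts on permutations, we need two
classical results.
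\begin{itemize}
\item[(F1)] (Burnside; see \cite[Theorem 4.1B]{DM}.) A nonabelian minimal normal
subgroup of a $2$-transitive group is simple.
\item[(F2)] (See \cite[Section 2.4]{Wilson}.) If $n\geqslant5$ and $n\neq6$,
then $\Aut(\A_n)=\Sy_n$. The group $\A_6$ has index $4$ in $\Aut(\A_6)$, and each
automorphism outside $\Sy_6$ interchanges the two conjugacy classes of subgroups
of order $3$ in $\A_6$.
\end{itemize}

Throughout, $\Sy_n$ acts on $\Omega=\{1,\dots,n\}$. For $\Delta\subseteq\Omega$,
the group of even permutations fixing each point outside $\Delta$ is written
$\Alt(\Delta)$. If $|\Delta|=4$, then $F_\Delta$ is the Klein four-group in
$\Alt(\Delta)$. For a group $H$, we write $O_2(H)$ for its largest normal
$2$-subgroup and $|H|_2$ for the order of its Sylow $2$-subgroups.

\section{Examples}\label{sec:examples}

Both families in Theorem~\ref{thm:main} consist of Kneser graphs.

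\begin{example}\label{ex:kneser}
Let $1\leqslant b<n/2$. The \emph{Kneser graph} $K(n,b)$ has the $b$-subsets of
$\Omega$ as its vertices, two of them being adjacent when they are disjoint. Thus
$K(n,1)$ is the \emph{complete graph} $\K_n$. The graph $K(2b+1,b)$ is the
\emph{odd graph} $\Od_b$.
\end{example}

\begin{lemma}\label{lem:kneser}
Let $G\in\{\A_n,\Sy_n\}$ with $n\geqslant5$, acting naturally on $K(n,b)$. Then
$K(n,b)$ is $(G,2)$-arc-transitive if and only if $b=1$ or $n=2b+1$.
\end{lemma}

\begin{proof}
The neighbours of a vertex $B$ are the $b$-subsets of $\Delta=\Omega\setminus B$.
If $2\leqslant b\leqslant|\Delta|-2$, then some pairs of neighbours share $b-1$
points and others share $b-2$, so $G_B$ is not $2$-transitive on the neighbours.
If $b=1$ or $b=|\Delta|-1$, then the neighbours correspond to the points of
$\Delta$, on which $G_B$ is $2$-transitive.
\end{proof}

\begin{lemma}\label{lem:parity}
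For $b\geqslant1$, the number $\binom{2b}{b}$ is even, and $\binom{2b+1}{b}$ is
odd precisely when $b=2^e-1$ for some $e$.
\end{lemma}

\begin{proof}
By Lucas' congruence, $\binom{b+c}{b}$ is odd if and only if no power of $2$
occurs in the binary expansions of both $b$ and $c$. This fails for $c=b$. For
$c=b+1$ it holds if $b+1$ is a power of $2$, and otherwise $b$ and $b+1$ have the
same leading binary term.
\end{proof}

In particular, all the graphs listed in Theorem~\ref{thm:main} do occur.

\section{Subgroups of odd index}\label{sec:odd}

We first dispose of the exceptional automorphisms of $\A_6$.

\begin{lemma}\label{lem:six}
Let $G$ be almost simple with socle $T=\A_n$. Suppose that $G$ has a subgroup $H$
of odd index which is not a $2$-group and does not contain $T$. Then
$G\in\{\A_n,\Sy_n\}$.
\end{lemma}

\begin{proof}
By (F2) we may assume that $n=6$. As $G/T$ is a $2$-group, $G=TH$, and $H\cap T$
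is a proper subgroup of odd index in $T$ which is not a $2$-group. Its index is
at least $6$, because $T$ is simple of order $360$. Hence $|H\cap T|=40$ or $24$.
A group of order $40$ has a normal subgroup of order $5$, whereas the normalizer
of such a subgroup in $\A_6$ has order $10$. So $|H\cap T|=24$, and the subgroups
of order $3$ in $H\cap T$ lie in a single $T$-class. This class is preserved by
$TH=G$, and so $G\leqslant\Sy_6$ by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Assume that (i) and (ii) both fail. Put $k=\lfloor n/2\rfloor$. For
$1\leqslant i\leqslant k$, call $\{2i-1,2i\}$ a \emph{pair}, and let $\tau_i$ be
the transposition of its two points. Set $D=\langle\tau_1,\dots,\tau_k\rangle$.
If a $4$-set $X$ is a union of two pairs, then $F_X$ permutes the pairs and so
normalizes $D$. Hence $D$, $F_{\{1,2,3,4\}}$ and, when $n\geqslant8$, also
$F_{\{5,6,7,8\}}$ together generate a $2$-group $P$. Since $H$ contains a Sylow
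$2$-subgroup of $G$, we may replace $H$ by a conjugate and assume that
$P\cap G\leqslant H$.

Any two transpositions in $H$ commute, for otherwise their product is a
$3$-cycle. They therefore generate a normal $2$-subgroup of $H$. If $G=\Sy_n$,
this subgroup contains $\tau_1$ and $\tau_1\tau_2$, and (ii) holds. Thus
$G=\A_n$.

Call a $4$-set $X\subseteq\Omega$ a \emph{tetrad} if $F_X\leqslant H$. The group
$H$ permutes the tetrads. Two tetrads cannot share exactly three points, since a
product $(a\,b)(c\,x)\cdot(a\,b)(c\,y)$ with $a,b,c,x,y$ distinct is a $3$-cycle.
Hence
\begin{equation}\label{eq:tetrad}
|X\cap X^h|\neq3\quad\text{for every tetrad $X$ and every $h\in H$.}
\end{equation}
If a tetrad $X$ met the $i$th pair in one point and the $j$th pair in an even
number of points, then $h=\tau_i\tau_j$ would violate \eqref{eq:tetrad}. So
\begin{equation}\label{eq:pairs}
\text{a tetrad is a union of two pairs, or meets every pair in one point.}
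\end{equation}

Suppose that $n\geqslant10$. Then $k\geqslant5$, and by \eqref{eq:pairs} every
tetrad is a union of two pairs. Let $W$ be generated by the groups $F_X$, where
$X$ runs over the tetrads. Then $W$ is normal in $H$ and normalizes $D$, so
$W\cap D\leqslant O_2(W)\leqslant O_2(H)$. But $W\cap D$ contains $\tau_1\tau_2$
and $\tau_1\tau_2\tau_3\tau_4$, and again (ii) holds. Thus $n\leqslant9$.

If $n=9$, then \eqref{eq:pairs} shows that the union of the tetrads is
$\{1,\dots,8\}$, and so $H$ fixes the point $9$. In every case, then,
$H\leqslant\Alt(\{1,\dots,8\})$, a group of order $2^6\cdot3^2\cdot5\cdot7$. The
Sylow $3$-subgroups of this group contain $3$-cycles, so $9$ does not divide
$|H|$. Finally, suppose that $H$ contains a $5$-cycle $h$. It moves between one
and four points of the tetrad $X=\{1,2,3,4\}$. Replacing $h$ by $h^2$ if
necessary, we may assume that these points are consecutive in the cycle. Then
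$|X\cap X^h|=3$, contrary to \eqref{eq:tetrad}. So $5$ does not divide $|H|$, and
(iii) holds.
\end{proof}

\section{$2$-Arc-transitive graphs}\label{sec:graphs}

From now on, $G$ and $\Gamma=(V,E)$ are as in Theorem~\ref{thm:main}.

\subsection{Stabilizers}
Since $|V|$ is odd, the valency $d$ of $\Gamma$ is even. Since $G$ is insoluble,
$\Gamma$ is neither a single vertex nor a cycle, and so $d\geqslant4$. Fix an
edge $\{\alpha,\beta\}$. The stabilizer $G_\alpha$ has odd index in $G$, contains
no nontrivial normal subgroup of $G$, and has order divisible by $d(d-1)$. Hence
$G\in\{\A_n,\Sy_n\}$ by Lemma~\ref{lem:six}.

Let $G_\alpha^{[1]}$ be the kernel of $G_\alpha$ on $\Gamma(\alpha)$. As
$2$-transitive groups are primitive, a normal subgroup of $G_\alpha$ either lies
in $G_\alpha^{[1]}$ or is transitive on $\Gamma(\alpha)$. Choose $g\in G$
interchanging $\alpha$ and $\beta$. Then $g$ normalizes $G_{\alpha\beta}$, and
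$J=G_{\alpha\beta}\langle g\rangle$ is the stabilizer of the edge, of order
$2|G_{\alpha\beta}|$. Connectedness gives $G=\langle G_\alpha,g\rangle$, and
therefore
\begin{equation}\label{eq:core}
\text{no nontrivial normal subgroup of $G_\alpha$ is normalized by $g$.}
\end{equation}

\begin{lemma}\label{lem:O2}
We have $O_2(G_{\alpha\beta})=1$, and all nonidentity elements of $O_2(G_\alpha)$
are conjugate in $G_\alpha$.
\end{lemma}

\begin{proof}
Let $Q=O_2(G_{\alpha\beta})$. Since $G_{\alpha\beta}$ is transitive on
$\Gamma(\alpha)\setminus\{\beta\}$, the orbits of $Q$ on this set have a common
length. This length is a power of $2$ dividing the odd number $d-1$, so
$Q\leqslant G_\alpha^{[1]}$. As $G_\alpha^{[1]}$ is normal in $G_{\alpha\beta}$,
it follows that $Q=O_2(G_\alpha^{[1]})$. Thus $Q$ is normal in $G_\alpha$. It is
also normalized by $g$, so $Q=1$ by \eqref{eq:core}.

Now suppose that $R=O_2(G_\alpha)\neq1$. We have
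$R\cap G_{\alpha\beta}\leqslant Q=1$, so $R$ is regular on $\Gamma(\alpha)$. The
bijection $x\mapsto\beta^x$ identifies the action of $G_{\alpha\beta}$ on
$R\setminus\{1\}$ by conjugation with its transitive action on
$\Gamma(\alpha)\setminus\{\beta\}$.
\end{proof}

\subsection{The existence of a $3$-cycle}

\begin{lemma}\label{lem:three}
The stabilizer $G_\alpha$ contains a $3$-cycle.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:O2}, part (iii) of Theorem~\ref{thm:odd} holds for
$H=G_\alpha$. In particular, $G=\A_n$ with $n\leqslant9$, and $d(d-1)$ divides
$2^6\cdot3\cdot7$. As $d$ is even and $d\geqslant4$, this gives $d=4$ or $8$.

\smallskip
\textbf{Case 1.} Let $d=4$. An automorphism of order $7$ which fixes a vertex
fixes its four neighbours, and hence every vertex. So $7$ does not divide
$|G_\alpha|$. Since $3$ divides $|G_\alpha:G_\alpha^{[1]}|$, the kernel
$G_\alpha^{[1]}$ is a $2$-group, and it is trivial by Lemma~\ref{lem:O2}. Thus
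$|G_\alpha|=12$ or $24$. The elements of order $3$ in $G_\alpha$ are not
$3$-cycles, so $n\geqslant6$. Now $|G_\alpha|_2=|\A_n|_2$ forces $|G_\alpha|=24$
and $n\leqslant7$. Hence $|G_{\alpha\beta}|=6$ and $|J|=12$.

The subgroup of order $3$ in $G_{\alpha\beta}$ is normal in $J$, so its
centralizer in $J$ has index at most $2$ and contains an involution. Thus $J$ has
an element $x$ of order $6$, and $x^2\in G_{\alpha\beta}$. But every element of
order $6$ in $\A_7$ has cycle type $(3,2,2)$. So $x^2$ is a $3$-cycle, a
contradiction.

\smallskip
\textbf{Case 2.} Let $d=8$. A Sylow $7$-subgroup $S$ of $G_{\alpha\beta}$ is
generated by a $7$-cycle. By the Frattini argument, $J=G_{\alpha\beta}\N_J(S)$,
so $\N_G(S)$ has even order. For $n=7$ or $8$ this normalizer has order $21$.
Hence $n=9$, and $G_\alpha$ fixes a point $\omega\in\Omega$. Then $G_\beta$ fixes
$\omega^g$, and $\omega^g\neq\omega$ because $G=\langle G_\alpha,g\rangle$.

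Since $G_{\alpha\beta}$ contains a $7$-cycle, its fixed points are exactly
$\omega$ and $\omega^g$. So $J$ preserves $\{\omega,\omega^g\}$ and, consisting
of even permutations, acts faithfully on the other seven points. Moreover
$|J|=|G_\alpha|/4$, so $|J|_2=16=|\Sy_7|_2$. The group induced by $J$ on these
seven points therefore contains a transposition as well as a $7$-cycle, and so it
is $\Sy_7$. This is impossible, as $5$ does not divide $|J|$.
\end{proof}

\subsection{The subset attached to a vertex}

\begin{lemma}\label{lem:Delta}
There is a $G_\alpha$-invariant set $\Delta\subseteq\Omega$, with
$|\Delta|\geqslant4$, such that $\Alt(\Delta)$ lies in $G_\alpha$ and is
transitive on $\Gamma(\alpha)$.
\end{lemma}

\begin{proof}
Let $N$ be generated by the $3$-cycles in $G_\alpha$. It is normal in $G_\alpha$,
and $N\neq1$ by Lemma~\ref{lem:three}. If $N\leqslant G_\alpha^{[1]}$, then $N$
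is also the group generated by the $3$-cycles in $G_{\alpha\beta}$, and so is
normalized by $g$, contrary to \eqref{eq:core}. Thus $N$ acts nontrivially on
$\Gamma(\alpha)$.

A transitive group generated by $3$-cycles is the full alternating group. Hence
$N$ is the direct product of the groups $\Alt(\Delta)$, taken over its nontrivial
orbits $\Delta$ on $\Omega$. Choose such an orbit $\Delta$ for which
$\Alt(\Delta)\not\leqslant G_\alpha^{[1]}$, and let $\Delta_1,\dots,\Delta_t$ be
its distinct images under $G_\alpha$. Then
\[
M=\Alt(\Delta_1)\times\dots\times\Alt(\Delta_t)
\]
is normal in $G_\alpha$ and transitive on $\Gamma(\alpha)$. As $d$ is even, $M$
is not a $3$-group, and so $|\Delta|\geqslant4$. It remains to show that $t=1$.

If $|\Delta|=4$, then
$F_{\Delta_1}\times\dots\times F_{\Delta_t}\leqslant O_2(G_\alpha)$. By
Lemma~\ref{lem:O2}, all involutions of this product have the same cycle type, so
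$t=1$. If $|\Delta|\geqslant5$, then $M$ is a minimal normal subgroup of
$G_\alpha$. It therefore maps isomorphically onto a minimal normal subgroup of
the $2$-transitive group $G_\alpha/G_\alpha^{[1]}$, and $t=1$ by (F1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\Delta$ as in Lemma~\ref{lem:Delta}, and put $B=\Omega\setminus\Delta$ and
$b=|B|$. Then $b\geqslant1$, since $\A_n\not\leqslant G_\alpha$. As
$G_\alpha\leqslant G_B$, we may attach a $b$-set $B_\gamma$ to each vertex
$\gamma$ by the rule
\[
B_{\alpha^x}=B^x\qquad(x\in G).
\]
We show that $\gamma\mapsto B_\gamma$ is an isomorphism from $\Gamma$ to
$K(n,b)$.

By Lemma~\ref{lem:Delta}, $G_\alpha=G_{\alpha\beta}\Alt(\Delta)$, and so
$G=\langle\Alt(\Delta),J\rangle$. The proper subset $B_\alpha\cap B_\beta$ of
$\Omega$ is invariant under both $\Alt(\Delta)$ and $J$. It is therefore empty,
that is, $B_\beta\subseteq\Delta$. Further, $\binom nb=|G:G_B|$ divides the odd
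number $|G:G_\alpha|$, so $n\neq2b$ by Lemma~\ref{lem:parity}. Thus
$1\leqslant b<|\Delta|$.

Now $\gamma\mapsto B_\gamma$ restricts to a $G_\alpha$-equivariant map from
$\Gamma(\alpha)$ to the set of $b$-subsets of $\Delta$. This map is onto, because
$\Alt(\Delta)$ is transitive on those subsets. In particular it is not constant,
and so it is injective by the primitivity of $G_\alpha$ on $\Gamma(\alpha)$.
Hence
\begin{equation}\label{eq:local}
\gamma\mapsto B_\gamma\ \text{ maps $\Gamma(\alpha)$ bijectively onto the
$b$-sets disjoint from $B$.}
\end{equation}

The group $\Alt(B_\beta)$ lies in $\Alt(\Delta)\leqslant G_\alpha$ and preserves
$B_\beta$, so it fixes $\beta$ by \eqref{eq:local}. Conjugating by $g$, we obtain
$\Alt(B)\leqslant G_\alpha$. Thus
\[
\Alt(B)\times\Alt(\Delta)\leqslant G_\alpha\leqslant G_B.
\]
The index $|G_B:G_\alpha|$ is odd and divides $4$, so $G_\alpha=G_B$.
Consequently $\gamma\mapsto B_\gamma$ is a $G$-equivariant bijection from $V$ to
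the set of $b$-subsets of $\Omega$. By \eqref{eq:local} and vertex-transitivity,
it is an isomorphism from $\Gamma$ to $K(n,b)$.

By Lemma~\ref{lem:kneser}, either $b=1$ or $n=2b+1$. In the first case
$\Gamma\cong\K_n$, and $n=|V|$ is odd. In the second case $\Gamma\cong\Od_b$,
with $b=|\Delta|-1\geqslant3$. As $|V|=\binom{2b+1}{b}$ is odd,
Lemma~\ref{lem:parity} gives $b=2^e-1$ with $e\geqslant2$, and $n=2^{e+1}-1$.
\qed

\begin{thebibliography}{9}

\bibitem{DM}
J.\,D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in
Mathematics 163, Springer, New York, 1996.

\bibitem{Li}
C.\,H. Li, On finite $s$-transitive graphs of odd order,
\emph{J. Combin. Theory Ser. B} \textbf{81} (2001), 307--317.

\bibitem{LLL1}
C.\,H. Li, J.\,J. Li and Z.\,P. Lu, Two-arc-transitive graphs of odd order -- I,
cited in \cite{LLL2} as to appear in \emph{J. Algebraic Combin.}

\bibitem{LLL2}
C.\,H. Li, J.\,J. Li and Z.\,P. Lu, Two-arc-transitive graphs of odd order -- II,
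arXiv:2105.03880 (2021).

\bibitem{LS}
M.\,W. Liebeck and J. Saxl, The primitive permutation groups of odd degree,
\emph{J. London Math. Soc. (2)} \textbf{31} (1985), 250--264.

\bibitem{PW}
C.\,E. Praeger and J. Wang, On primitive representations of finite alternating
and symmetric groups with a $2$-transitive subconstituent,
\emph{J. Algebra} \textbf{180} (1996), 808--833.

\bibitem{Tutte}
W.\,T. Tutte, A family of cubical graphs,
\emph{Proc. Cambridge Philos. Soc.} \textbf{43} (1947), 459--474.

\bibitem{Wilson}
R.\,A. Wilson, \emph{The Finite Simple Groups}, Graduate Texts in Mathematics
251, Springer, London, 2009.

\end{thebibliography}

\end{document}
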